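\documentclass{amsart}
\usepackage{amscd,amssymb,amsmath,amsfonts}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathcal K}
\newcommand\Ga{\Gamma}
\newcommand\cm{C^*_{\max}}
\newcommand\cred{C^*_{\mathrm{red}}}
\newcommand\red{\mathrm{red}}
\newcommand\rtm{\rtimes_{\max}}
\newcommand\ind{\operatorname{ind}}
\newcommand\ch{\operatorname{ch}}
\newcommand\scal{\operatorname{scal}}
\newcommand\lto{\longrightarrow}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Failure of the maximal relative Novikov conjecture]
{Failure of the maximal strong relative Novikov conjecture for certain Kazhdan extensions}
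\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the maximal strong relative Novikov conjecture. Every finitely presented group $\Ga$ is a quotient of a hyperbolic group for which the rational kernel of the relative assembly map is the homology of $\Ga$ in degrees at least three. We also give arithmetic examples, and examples among expanders. Finally, we construct compact spin manifolds with boundary whose maximal relative index vanishes, but which do not carry positive scalar curvature, even stably. The obstruction is an index in the K-theory of an $\ell^1$ group algebra.
\end{abstract}

\begin{flushleft}{\it Keywords: Assembly Map, Expanders, Maximal Roe Algebras, Positive Scalar Curvature, Property (T), Relative Novikov Conjecture}
\end{flushleft}
\tableofcontents

\section{Introduction}
This paper concerns the injectivity of maximal assembly maps. Oyono-Oyono and Yu \cite{oy} identified the maximal coarse assembly map of a box space with a maximal assembly map, with coefficients, for the underlying group. They showed in this way that the maximal completion repairs the coarse Baum--Connes conjecture for many expanders. Injectivity is now known to fail for the reduced assembly map of a group \cite{oai-group}, and for the reduced and maximal coarse assembly maps of suitable unions of finite graphs \cite{oai-red,oai-max}. To my knowledge, no counterexample to the injectivity of a maximal assembly map for discrete groups has been given.

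One reason for using the maximal completion is that it is functorial for all homomorphisms. Chang, Weinberger and Yu \cite{cwy} used this to define a relative assembly map for any homomorphism $h:G\to\Ga$. It computes the higher index of a manifold with boundary, where $\Ga$ and $G$ are the fundamental groups of the manifold and of its boundary. The \emph{maximal strong relative Novikov conjecture} asserts that this map is injective \cite{cwy,dtwy}. Kubota \cite{ku} and Deng, Tian, Wang and Yu \cite{dtwy} proved it for large classes of groups, under an additional hypothesis on the kernel of $h$, such as the Haagerup property.

We show that the conjecture is false, even rationally and even for groups which satisfy the strong Novikov conjecture. When $h$ is onto and its kernel has property (T), every class coming from $B\Ga$ has zero relative index. We determine the kernel exactly for a hyperbolic group over any finitely presented group (theorem \ref{thm-hyp}), and we give an explicit example $G\to\Z^6$ with $G\subset SL_{12}(\Z)$ (theorem \ref{thm-arith}). It follows that no functorial construction extends a cohomology class of degree three or more to the K-theory of maximal group $C^*$-algebras (corollary \ref{cor-nat}). The same failure occurs for a map between two of the expanders studied in \cite{oy} (theorem \ref{thm-box}).

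The lost classes still obstruct positive scalar curvature. In each odd dimension $n\geq5$ we construct a compact spin manifold $W$, with fundamental group $\Z^n$, whose real and complex maximal relative indices vanish. Its interior has no complete metric of uniformly positive scalar curvature, even after taking products with the Bott manifold (theorem \ref{thm-psc}). So the relative analogue of the stable Gromov--Lawson--Rosenberg conjecture fails for the maximal index. The proof uses the Dirac operator: positivity of scalar curvature at infinity forces the index to come from $\ell^1(G)$, and Lafforgue's solution of the Bost conjecture then applies.

We do not settle the maximal strong Novikov conjecture for a single group, nor the coarse Novikov conjecture for all box spaces. Our examples also do not contradict the homotopy invariance of relative higher signatures.

Several ideas are borrowed. The splitting given by a Kazhdan projection is classical \cite{aw}, and its use against assembly maps goes back to \cite{hls}. The closest earlier work is \cite{oai-max}, where averaging over finite quotients of $SL_3(\Z)$ lifts an index that has no topological lift. Proposition \ref{prop-box} is a general form of that step. Higher indices in $\ell^1$ algebras were studied by Wang, Xie and Yu \cite{wxy}, who obtain vanishing when the scalar curvature is sufficiently large. We use semigroup domination \cite{hsu}, for which any positive lower bound suffices. Lemma \ref{lem-glue} is a version of the relative index theorem of \cite{gl,bu}.

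Section \ref{sec-rel} describes the kernel of the relative assembly map, and section \ref{sec-ex} contains the examples. Section \ref{sec-box} deals with expanders. In section \ref{sec-psc} we construct the $\ell^1$ index and apply it to manifolds with boundary.

\section{The maximal assembly map for a homomorphism}\label{sec-rel}
\subsection{The relative assembly map}
All groups are countable and discrete. We write $K_*(BG)$ for complex K-homology with compact supports. The assembly map
$$\mu_{G,\max}:K_*(BG)\lto K_*(\cm(G))$$
is natural for all homomorphisms. Its composition with the regular representation is denoted by $\mu_{G,\red}$.

Let $h:G\to\Ga$ be a homomorphism. Replace $BG\to B\Ga$ by an inclusion, and let $\cm(\Ga,G)$ be the suspended mapping cone of $\cm(G)\to\cm(\Ga)$. The relative assembly map $\mu_h$ of \cite{cwy} (see also \cite{ku,dtwy}) fits into a commutative diagram with exact rows
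{\small
\begin{equation}\label{equ-ladder}
\begin{CD}
K_*(BG)@>h_*>>K_*(B\Ga)@>j>>K_*(B\Ga,BG)@>\partial>>K_{*-1}(BG)\\
@V\mu_{G,\max}VV @V\mu_{\Ga,\max}VV @V\mu_hVV @V\mu_{G,\max}VV\\
K_*(\cm(G))@>h_*>>K_*(\cm(\Ga))@>j'>>K_*(\cm(\Ga,G))@>>>K_{*-1}(\cm(G)).
\end{CD}
\end{equation}}%
There is an identical diagram in real K-theory. For torsion-free groups, $\mu_h$ is the map of the maximal strong relative Novikov conjecture.

\subsection{The case of a Kazhdan kernel}
A group $N$ with property (T) has a Kazhdan projection $p_N\in\cm(N)$. In every unitary representation it acts as the projection onto the invariant vectors \cite{aw,bhv}. It is a norm limit of elements of $\R N$.

\begin{lemma}\label{lem-split}
Let $h:G\to\Ga$ be onto, and assume that its kernel $N$ has property (T). Then $\cm(G)\to\cm(\Ga)$ has a $*$-homomorphic section. The same holds for the real $C^*$-algebras.
\end{lemma}
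\begin{proof}
Since $N$ is normal, the $N$-invariant vectors of any representation of $G$ form a subrepresentation. Hence $p_N$ is central in $\cm(G)$. Moreover $np_N=p_N$ for $n\in N$. So $h(g)\mapsto gp_N$ is a well defined homomorphism from $\Ga$ to the unitary group of $p_N\cm(G)$. It extends to $\cm(\Ga)$, and it is a section because $h(p_N)=1$.
\end{proof}

\begin{theorem}\label{thm-ker}
Let $h:G\to\Ga$ be onto, and assume that its kernel has property (T).
\begin{enumerate}
\item We have $\mu_h\circ j=0$, both in complex and in real K-theory.
\item If $\mu_{G,\max}$ is injective, then $j$ induces an isomorphism
$$K_*(B\Ga)/h_*K_*(BG)\cong\ker\mu_h.$$
\end{enumerate}
\end{theorem}
\begin{proof}
By lemma \ref{lem-split}, the map $h_*$ in the bottom row of \eqref{equ-ladder} is onto. So $j'=0$, which gives (i). If $\mu_h(x)=0$, then $\mu_{G,\max}(\partial x)=0$. Under the hypothesis of (ii) we get $\partial x=0$, so $x$ lies in the image of $j$. This image is isomorphic to the stated quotient.
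\end{proof}

\section{Examples}\label{sec-ex}
It remains to find extensions with Kazhdan kernel that are not onto in rational homology.

\subsection{Hyperbolic groups}
We use the Rips construction of Ollivier and Wise \cite[Theorem 1.1]{ow}. For every finitely presented group $\Ga$ there is an exact sequence
\begin{equation}\label{equ-ow}
1\lto N\lto G\stackrel{h}{\lto}\Ga\lto1,
\end{equation}
where $N$ has property (T) and $G$ has a finite graphical $1/6$ small cancellation presentation. Such a group $G$ is torsion-free and hyperbolic, and has cohomological dimension at most two \cite{ol}.

\begin{theorem}\label{thm-hyp}
Let $\Ga$ be finitely presented and let $h$ be as in \eqref{equ-ow}. Then
$$(\ker\mu_h)\otimes\Q\cong\bigoplus_{k\geq3}H_k(\Ga,\Q).$$
In particular, the maximal strong relative Novikov conjecture fails rationally for a homomorphism from a torsion-free hyperbolic group onto $\Z^3$.
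\end{theorem}
\begin{proof}
Since $G$ is hyperbolic, $\mu_{G,\red}$ is injective \cite{ks}, and hence so is $\mu_{G,\max}$. By theorem \ref{thm-ker} and the Chern character, $(\ker\mu_h)\otimes\Q$ is the cokernel of $H_*(G,\Q)\to H_*(\Ga,\Q)$. This map is onto in degrees $0$ and $1$, and its source vanishes in degrees at least $3$. By the five-term exact sequence, its cokernel in degree $2$ embeds into $H_1(N,\Q)_\Ga$. This space is zero, since a group with property (T) has finite abelianisation.
\end{proof}

Mathai and Hanke--Schick detect the classes of degree at most two in the K-theory of $\cm(\Ga)$; see \cite{hs}. In higher degrees this cannot be done functorially.

\begin{corollary}\label{cor-nat}
Let $k\geq3$. There is no family of homomorphisms
$$\nu_\Ga:K_k(\cm(\Ga))\lto H_k(\Ga,\R),$$
natural for homomorphisms of finitely presented groups, such that $\nu_\Ga\circ\mu_{\Ga,\max}$ is the component of degree $k$ of the Chern character.
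\end{corollary}
\begin{proof}
Take $\Ga=\Z^k$ in \eqref{equ-ow}. By lemma \ref{lem-split} and naturality, $\nu_\Ga$ takes its values in the image of $H_k(G,\R)=0$. But it must be non-zero on the index of the torus $T^k$.
\end{proof}

\subsection{Arithmetic groups}\label{sub-arith}
Equip $V_1=\Z^4$ and $V_2=\Z^6$ with their standard symplectic forms $\omega_1$ and $\omega_2$, and set $\omega=\omega_1\oplus\omega_2$. Let $S_1$ be the principal congruence subgroup of level $3$ in $Sp(4,\Z)$. Let $S_2$ be either the trivial group or the principal congruence subgroup of level $3$ in $Sp(6,\Z)$. Let $G$ be the set of triples $(a,z,s)$ in $(V_1\oplus V_2)\times\Z\times(S_1\times S_2)$, with the product
$$(a,z,s)(a',z',s')=(a+sa',\;z+z'+\omega(a,sa'),\;ss').$$
It is torsion-free and finitely presented, and it embeds into $SL_{12}(\Z)$ by
$$(a,z,s)\mapsto\begin{pmatrix}1&\omega(a,s\,\cdot)&z\\0&s&a\\0&0&1\end{pmatrix}.$$
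Set $\Ga=V_2\rtimes S_2$, and define $h:G\to\Ga$ by $h(a,z,s)=(a_2,s_2)$. Let $c\in H^2(\Ga,\Q)$ be the class of the cocycle $((v,s),(v',s'))\mapsto\omega_2(v,sv')$.

\begin{lemma}\label{lem-arith}
The kernel $N$ of $h$ has property (T). The class $c^3$ is non-zero on $V_2$, and $h^*(c^3)=0$.
\end{lemma}
\begin{proof}
The group $N$ is a central extension of $V_1\rtimes S_1$ by $\Z$. The quotient is a lattice in $\R^4\rtimes Sp(4,\R)$, so it has property (T). The commutator of $(a,0,1)$ and $(a',0,1)$ is $(0,2\omega(a,a'),1)$, so $N$ has finite abelianisation. A central extension of a Kazhdan group which has finite abelianisation is again Kazhdan \cite[Theorem 1.7.11]{bhv}.

The restriction of $c$ to $V_2$ is a non-degenerate alternating form, so its cube is non-zero.

For $i=1,2$, let $b_i\in H^1(G,V_i\otimes\Q)$ be the class of the cocycle $(a,z,s)\mapsto a_i$, and set $c_i=\omega_i(b_i\cup b_i)$. Then $c_2=h^*c$. The coboundary of the function $z$ represents $-c_1-c_2$, so $c_2=-c_1$. Now $c_1^3$ is the image of the sixth cup power of $b_1$ under a map of coefficients. By graded commutativity, this cup power has coefficients in the antisymmetric part of $(V_1\otimes\Q)^{\otimes6}$, which is zero. Hence $c_2^3=-c_1^3=0$.
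\end{proof}

\begin{theorem}\label{thm-arith}
Let $[T^6]\in K_0(B\Ga)$ be the Dirac class of the torus $BV_2$. Then $j[T^6]$ has infinite order and $\mu_h(j[T^6])=0$.
\end{theorem}
\begin{proof}
By lemma \ref{lem-arith}, the functional $x\mapsto\langle c^3,\ch x\rangle$ vanishes on $h_*K_0(BG)$ and not on $[T^6]$. So $j[T^6]$ has infinite order. Its index vanishes by theorem \ref{thm-ker}.
\end{proof}

When $S_2$ is trivial we have $\Ga=\Z^6$. When $S_2$ is the congruence subgroup, $\Ga$ has property (T), and hence so has $G$.

\section{Maximal Roe algebras of expanders}\label{sec-box}
\subsection{Maps between box spaces}
Let $G$ be finitely generated. Let $(G_i)$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. The box space $X(G)$ is the coarse disjoint union of the groups $G/G_i$. We use right-invariant word metrics, so that left translations have finite propagation. Fix a separable infinite-dimensional Hilbert space $H$, and set
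$$A_G=\ell^\infty(X(G),\K(H))/C_0(X(G),\K(H)).$$
By \cite[Section 2.2]{oy} there is an exact sequence
\begin{equation}\label{equ-oy}
0\lto\K(\ell^2(X(G))\otimes H)\lto\cm(X(G))\lto A_G\rtm G\lto0,
\end{equation}
and the quotient map is onto in K-theory.

Let $h:G\to\Ga$ be onto, with kernel $N$. Set $\Ga_i=h(G_i)$, and assume that $\bigcap_i\Ga_i$ is trivial. We give $\Ga$ the image of the generating set of $G$. Then $h$ induces a coarse map $q:X(G)\to X(\Ga)$, whose fibres are the orbits of $N$.

\begin{proposition}\label{prop-box}
If $N$ has property (T), then $q_*:K_*(\cm(X(G)))\to K_*(\cm(X(\Ga)))$ is onto.
\end{proposition}
\begin{proof}
For $y\in X(\Ga)$, choose a unitary $U_y:\ell^2(q^{-1}(y))\otimes H\to H$. The unitary $U=\bigoplus_yU_y$ covers $q$, so conjugation by $U$ induces $q_*$. It is an isomorphism between the ideals of compact operators, and by \eqref{equ-oy} it induces
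$$\pi:A_G\rtm G\lto A_\Ga\rtm\Ga.$$
Since the quotient map in \eqref{equ-oy} is onto in K-theory, it suffices to show that $\pi_*$ is onto.

For $b\in A_\Ga$, the element $b\circ q$ of $A_G$ is $N$-invariant. Hence the formula
$$\sigma(b\,\delta_{h(g)})=(b\circ q)\,\delta_g\,p_N$$
comes from a covariant pair, and defines a homomorphism $\sigma:A_\Ga\rtm\Ga\to A_G\rtm G$.

Let $\xi_y$ be the constant unit vector of $\ell^2(q^{-1}(y))$, and set $J_y\eta=U_y(\xi_y\otimes\eta)$ for $\eta\in H$. The family $J=(J_y)$ is an isometry in the multiplier algebra of $A_\Ga$. Conjugation by $U$ takes each element of $\C N$ to an operator of propagation zero. If elements of $\C N$ converge to $p_N$, their images converge uniformly in $y$ to the projections $J_yJ_y^*$. Translation by $g$ maps $\xi_y$ to $\xi_{h(g)y}$. We obtain
$$\pi\sigma(b\,\delta_\gamma)=J\,b\,\delta_\gamma\,J^*.$$
Thus $\pi_*\sigma_*$ is the identity.
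\end{proof}

\subsection{Application}
Take the groups of section \ref{sub-arith}, with $S_2$ non-trivial. Let $G_i$ be the kernel of reduction modulo $3^i$ on $G\subset SL_{12}(\Z)$. Then $\Ga_i$ is the congruence subgroup of level $3^i$ of $\Ga$. Both box spaces are expanders, since both groups have property (T). Both groups are linear, so they embed coarsely into Hilbert space \cite{ghw}. By \cite[Section 4.4]{oy}, the coarse assembly maps of $X(G)$ and $X(\Ga)$ are injective. We write $KX_*(X)=\lim_rK_*(P_r(X))$ for their source.

\begin{theorem}\label{thm-box}
There is a class $x\in KX_0(X(\Ga))$ such that
\begin{enumerate}
\item no non-zero multiple of $x$ lies in $q_*KX_0(X(G))$;
\item the maximal coarse index of $x$ lies in $q_*K_0(\cm(X(G)))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (ii) holds for every $x$, by proposition \ref{prop-box}.

Fix $r$. For large $i$, the complex $P_r(\Ga/\Ga_i)$ is open and closed in $P_r(X(\Ga))$. As soon as $\Ga_i$ meets the ball of radius $3r$ trivially, it is equal to $P_r(\Ga)/\Ga_i$. It is then a finite covering of $P_r(\Ga)/\Ga$, which maps to $B\Ga$. The same holds for $G$, and $q$ is compatible with $BG\to B\Ga$. So by lemma \ref{lem-arith}, for large $i$ the class $c^3$ pulls back to zero on $P_r(G/G_i)$.

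The complexes $P_r(\Ga)/\Ga$ have union $B\Ga$. Hence $T^6=BV_2\to B\Ga$ factors through $P_{r_0}(\Ga)/\Ga$ for some $r_0$. For large $i$, let $x_i\in K_0(P_{r_0}(\Ga/\Ga_i))$ be the Dirac class of the induced covering of $T^6$. Then
$$\langle c^3,\ch x_i\rangle=[\Ga:\Ga_i]\,\langle c^3,\ch[T^6]\rangle\neq0.$$
Let $x$ be the class of the sequence $(x_i)$. An equality $kx=q_*y$ would hold at some finite scale $r$. Restricting it to the $i$-th component for large $i$ and pairing with $c^3$ gives $k=0$.
\end{proof}

\section{An $\ell^1$ index and positive scalar curvature}\label{sec-psc}
\subsection{Summability of the resolvent}\label{sub-sum}
Let $Z$ be a complete Riemannian spin manifold of odd dimension. We say that $Z$ is \emph{positive at infinity} if its scalar curvature has a positive lower bound outside a compact set. Closed manifolds are allowed. We make no assumption of bounded geometry.

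A \emph{mass function} is a smooth compactly supported function $\psi\geq0$ such that, for some constant $\kappa$,
\begin{equation}\label{equ-mass}
\tfrac14\scal+\psi^2-|d\psi|\geq\kappa>0.
\end{equation}
Mass functions exist if $Z$ is positive at infinity. Indeed, suppose that $\frac14\scal\geq2\kappa$ outside a compact set $K_0$. Choose $\lambda>0$ with $\frac14\scal+\lambda^2\geq2\kappa$ on $K_0$. By completeness there is a compactly supported smooth function $\chi\geq0$, equal to $1$ on $K_0$, with $|d\chi|\leq\kappa/\lambda$. Take $\psi=\lambda\chi$.

Let $\widetilde Z\to Z$ be a $G$-covering, and let $D$ be the Dirac operator of $\widetilde Z$. Set $T=D+i\psi$. The Lichnerowicz formula gives
$$L:=TT^*=\nabla^*\nabla+\tfrac14\scal+\psi^2-i\,\mathrm{cl}(d\psi),$$
where $\mathrm{cl}$ is Clifford multiplication. The formula for $T^*T$ differs only in the last sign. By \eqref{equ-mass} both potentials are at least $\kappa$. Hence $T$ is invertible, and $T^{-1}=T^*L^{-1}$.

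Let $\Delta\geq0$ be the scalar Laplacian of $\widetilde Z$, and set $\mathcal G=(\Delta+\kappa)^{-1}$. We use three standard facts on complete manifolds; see \cite{hsu,bms,gu}.
\begin{itemize}
\item $L$ is essentially self-adjoint on smooth compactly supported sections.
\item $|L^{-1}f|\leq\mathcal G|f|$ almost everywhere, for every $L^2$ section $f$.
\item $\mathcal G$ preserves positivity, and has norm at most $1/\kappa$ on $L^1$ and on $L^\infty$.
\end{itemize}

Let $K\subset Z$ be a compact set with non-empty interior, containing the support of $\psi$. Let $P$ be the multiplication by the characteristic function of its preimage $\widetilde K$. Choose a relatively compact Borel fundamental domain $F\subset\widetilde K$, and let $\mathcal H$ be the space of $L^2$ spinors on $F$. To a $G$-invariant operator $R$ on the $L^2$ spinors of $\widetilde K$ we attach the coefficients
$$R_g=1_F\,R\,g\,1_F\in\mathcal L(\mathcal H).$$
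The map $R\mapsto\sum_gR_g\delta_g$ identifies the operators with compact and summable coefficients with the convolution $*$-algebra $\ell^1(G,\K(\mathcal H))$.

\begin{proposition}\label{prop-l1}
Set $R=PT^{-1}P$.
\begin{enumerate}
\item $R$ belongs to $\ell^1(G,\K(\mathcal H))$.
\item Let $h:G\to\Ga$ be onto, with kernel $N$, and let $\widehat R$ be the corresponding operator on the $\Ga$-covering $\widehat Z=\widetilde Z/N$. Then $\widehat R$ is the image of $R$ under $\ell^1(G,\K(\mathcal H))\to\ell^1(\Ga,\K(\mathcal H))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $R_g$ is compact by Rellich's lemma. Let $\Omega$ be a relatively compact open neighbourhood of $\overline F$. There is an integer $m$ such that no point lies in more than $m$ translates of $\Omega$. All but finitely many $g$ satisfy $g\Omega\cap\Omega=\emptyset$. Fix such a $g$.

Let $f\in\mathcal H$ and $w=L^{-1}f$. Then $Lw=0$ on $g\Omega$. Interior elliptic estimates give a constant $C$, independent of $f$ and $g$, such that
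$$\|T^{-1}f\|_{L^2(gF)}\leq C\|w\|_{L^1(g\Omega)}\leq C\langle\mathcal G|f|,1_{g\Omega}\rangle=C\langle|f|,v_g\rangle,$$
where $v_g=\mathcal G1_{g\Omega}\geq0$. The function $v_g$ satisfies $(\Delta+\kappa)v_g=0$ on $\Omega$. Another interior estimate gives
$$\|v_g\|_{L^2(F)}\leq C'\|v_g\|_{L^1(\Omega)}=C'\langle1_{g\Omega},\mathcal G1_\Omega\rangle.$$
Hence $\|R_{g^{-1}}\|\leq CC'\langle1_{g\Omega},\mathcal G1_\Omega\rangle$. The sum of these bounds over $g$ is at most $CC'm\operatorname{vol}(\Omega)/\kappa$. This proves (i).

For (ii), let $f$ be a bounded measurable spinor with compact support in $\widetilde Z$, and set $w=L^{-1}f$. Then $w$ is integrable. For every finite subset $N_0$ of $N$ we have
$$\sum_{n\in N_0}|nw|\leq\mathcal G\Big(\sum_{n\in N_0}|nf|\Big)\leq\frac1\kappa\Big\|\sum_{n\in N}|nf|\Big\|_\infty<\infty.$$
So $\widehat w=\sum_nnw$ defines a spinor on $\widehat Z$ which is integrable and bounded, hence in $L^2$. It satisfies $\widehat L\widehat w=\widehat f$ in the sense of distributions, where $\widehat f=\sum_nnf$. By essential self-adjointness on $\widehat Z$, we get $\widehat w=\widehat L^{-1}\widehat f$. Applying $T^*$ gives
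$$\widehat T^{-1}\widehat f=\sum_{n\in N}nT^{-1}f.$$
Take $f=gf_0$ with $f_0\in\mathcal H$ bounded, and restrict to $F$. We obtain $\widehat R_{h(g)}f_0=\sum_nR_{ng}f_0$. Such $f_0$ are dense in $\mathcal H$, and (ii) follows.
\end{proof}

Item (ii) is where the scalar curvature gives more than a spectral gap. A Kazhdan projection of an infinite group has all its coefficients equal to zero, and yet maps to $1$ in the trivial quotient.

\subsection{The index class}
We now work on a $\Ga$-covering of $Z$, and keep the notation above. Let $\mathcal C$ be the norm closure of $\ell^1(\Ga,\K(\mathcal H))$ acting on the $L^2$ spinors of the preimage of $K$. It is the equivariant Roe algebra of that preimage, and is isomorphic to $\cred(\Ga)\otimes\K(\mathcal H)$.

Let $B$ be a self-adjoint multiplier of $\mathcal C$, and let $\varphi\geq0$ be a bounded measurable function on $K$. Extend both by zero. We call $(B,\varphi)$ \emph{admissible} if $T'=D+B+i\varphi$ is invertible. In that case we set
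$$u(B,\varphi)=1-2i\,\varphi^{1/2}\,T'^{-1}\varphi^{1/2}.$$

\begin{lemma}\label{lem-unit}
\begin{enumerate}
\item If $\varphi$ has a positive lower bound on $K$, then $(B,\varphi)$ is admissible.
\item If $(B,\varphi)$ is admissible, then $u(B,\varphi)$ is a unitary in $1+\mathcal C$.
\item The class $[u(B,\varphi)]\in K_1(\cred(\Ga))$ is the same for all admissible pairs, and does not depend on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that unit vectors $w_k$ satisfy $(D+B\pm i\varphi)w_k\to0$. Take the imaginary part of the inner product with $w_k$. Under the hypothesis of (i) this gives $Pw_k\to0$. Then $Tw_k\to0$, which is impossible. So $T'$ and its adjoint are bounded below, and (i) follows.

Since $T'-T'^*=2i\varphi$, we have
$$T'^{*-1}-T'^{-1}=2i\,T'^{-1}\varphi\,T'^{*-1}=2i\,T'^{*-1}\varphi\,T'^{-1}.$$
These identities show that $u(B,\varphi)$ is unitary. Set $E=B+i(\varphi-\psi)$, so that $E=PEP$ and $T'=(1+ET^{-1})T$. The operator $1+ET^{-1}$ is triangular with respect to $P$, with diagonal entries $1+ER$ and $1$. Hence $1+ER$ is invertible, and
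$$PT'^{-1}P=R(1+ER)^{-1}.$$
This lies in $\mathcal C$ by proposition \ref{prop-l1}, which proves (ii).

By (i), the segment from any admissible pair to $(0,1_K)$ consists of admissible pairs. Along it, $u$ is norm continuous. Finally, enlarging $K$ only extends $u(0,\psi)$ by the identity. This proves (iii).
\end{proof}

We denote this class by $\ind_\Ga Z$. It has the following properties.
\begin{itemize}
\item If the scalar curvature is uniformly positive on $Z$, then $\psi=0$ is a mass function, and $\ind_\Ga Z=0$.
\item If $Z$ is closed, then $u(0,1)=(D-i)(D+i)^{-1}$. With the appropriate sign convention, $\ind_\Ga Z=\mu_{\Ga,\red}[Z]$; see \cite{roe}.
\end{itemize}

\begin{lemma}\label{lem-lift}
Let $h:G\to\Ga$ be onto. Assume that the $\Ga$-covering of $Z$ is the quotient of a $G$-covering. Then $\ind_\Ga Z$ lies in the image of $K_1(\ell^1(G))\to K_1(\cred(\Ga))$.
\end{lemma}
\begin{proof}
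Let $u=1-2i\psi^{1/2}R\psi^{1/2}$ be the unitary on the $G$-covering. By proposition \ref{prop-l1}, both $u$ and its inverse $u^*$ lie in $1+\ell^1(G,\K(\mathcal H))$, and $u$ maps to the unitary defining $\ind_\Ga Z$. Let $e_k$ be finite rank projections increasing to the identity of $\mathcal H$. The elements $1+e_k(u-1)e_k$ converge to $u$ in the $\ell^1$ norm. For large $k$ they are invertible and homotopic to $u$, and they define invertible matrices over $\ell^1(G)$.
\end{proof}

\begin{lemma}\label{lem-glue}
Let $M$ be a closed manifold. For $a,b\in\{0,1\}$, let
$$Z_{ab}=A_a\cup(M\times[-1,1])\cup E_b$$
be odd-dimensional complete spin manifolds which are positive at infinity, with $\Ga$-coverings. Assume that the metrics, spin structures and coverings agree on the pieces with the same name. Then
$$\ind_\Ga Z_{00}+\ind_\Ga Z_{11}=\ind_\Ga Z_{01}+\ind_\Ga Z_{10}.$$
\end{lemma}
\begin{proof}
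Let $D$ and $D'$ be the Dirac operators on the coverings of $Z_{00}\sqcup Z_{11}$ and of $Z_{01}\sqcup Z_{10}$. Choose a smooth path $\theta:[-1,1]\to U(2)$, equal to the identity near $-1$ and to the flip near $1$. Define a unitary $U$ between the two spaces of spinors as follows. It is the identity on the pieces $A_a$ and $E_b$, and it is multiplication by $\theta(t)$ on the two copies of $M\times[-1,1]$.

The unitary $U$ is $\Ga$-equivariant and preserves smooth compactly supported sections. We have $U^*D'U=D+B$, where $B=\mathrm{cl}(dt)\,\theta^*\dot\theta$ is bounded, self-adjoint and supported on the collars. Choose the same large compact set $K$ on both sides, containing the collars. Choose the same fundamental domain over the two collars. Then $U$ and $B$ act on $\mathcal H$, and $U$ conjugates $u(B,1_K)$ to the unitary $u(0,1_K)$ of $D'$. We conclude by lemma \ref{lem-unit}.
\end{proof}

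\subsection{Applications}
For a torsion-free group $G$, the Bost assembly map $K_*(BG)\to K_*(\ell^1(G))$ is a lift of $\mu_{G,\max}$. Lafforgue \cite{la} proved that it is an isomorphism for discrete subgroups of $SL_n(\R)$, and for groups acting properly on suitable strongly bolic spaces. The latter include all hyperbolic groups \cite{my}.

\begin{theorem}\label{thm-obs}
Let $h:G\to\Ga$ be onto, where $G$ is torsion-free and its Bost assembly map is onto. Let $V$ and $W$ be compact spin manifolds of odd dimension with the same spin boundary $M$. Suppose given a $G$-covering of $V$ and a $\Ga$-covering of $W$ which induce the same $\Ga$-covering of $M$. If the interior of $W$ has a complete metric of uniformly positive scalar curvature, then
$$\mu_{\Ga,\red}[W\cup_M(-V)]\in\mu_{\Ga,\red}\big(h_*K_1(BG)\big).$$
\end{theorem}
\begin{proof}
Write the interior of $W$ as $A_1\cup(M\times[-1,1])\cup E_0$, where $A_1\cong W$ and $E_0\cong M\times[1,\infty)$. Set $A_0=V$ and $E_1=-V$. Equip them with any metrics extending the given metric on $M\times[-1,1]$. Then
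$$Z_{00}=V\cup E_0,\quad Z_{11}=W\cup(-V),\quad Z_{01}=V\cup(-V),\quad Z_{10}=\operatorname{int}W$$
are complete and positive at infinity. We have $\ind_\Ga Z_{10}=0$, so lemma \ref{lem-glue} gives
$$\mu_{\Ga,\red}[W\cup(-V)]=\ind_\Ga Z_{01}-\ind_\Ga Z_{00}.$$
The $\Ga$-coverings of $Z_{01}$ and $Z_{00}$ are quotients of $G$-coverings. By lemma \ref{lem-lift}, the right hand side comes from $K_1(\ell^1(G))$, and hence from $K_1(BG)$. The result follows from the factorisation $\ell^1(G)\to\cm(G)\to\cm(\Ga)\to\cred(\Ga)$ and the naturality of the maximal assembly map.
\end{proof}

The maximal relative index of a compact spin manifold $W$ is $\mu_h[W,\partial W]$, where $h:\pi_1(\partial W)\to\pi_1(W)$. It vanishes if $W$ has a metric of positive scalar curvature which is a product near the boundary \cite{cwy}.

\begin{theorem}\label{thm-psc}
For every odd $n\geq5$ there is a compact connected spin manifold $W$ of dimension $n$ with the following properties.
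\begin{enumerate}
\item $\pi_1(W)=\Z^n$, and $\partial W$ is connected with torsion-free hyperbolic fundamental group.
\item The real and complex maximal relative indices of $W$ vanish.
\item Let $Y$ be a closed spin manifold of dimension divisible by four with $\widehat A(Y)\neq0$, for instance a point or a power of the Bott manifold. Then the interior of $W\times Y$ has no complete metric of uniformly positive scalar curvature.
\end{enumerate}
In particular, $W\times Y$ has no metric of positive scalar curvature which is a product near the boundary.
\end{theorem}
\begin{proof}
Take $\Ga=\Z^n$ in \eqref{equ-ow}. Let $V$ be a smooth regular neighbourhood in $\R^n$ of a finite two-dimensional complex with fundamental group $G$. It is a spin manifold. Since the complex has codimension at least three, $M=\partial V$ is connected and $\pi_1(M)\cong\pi_1(V)=G$.

Map $V$ to $T^n=B\Ga$ through $BG$, and map $T^n$ to itself by the identity. Form the interior connected sum $V\#T^n$. The kernel of $G*\Z^n\to\Z^n$ is normally generated by finitely many elements. Kill them by spin surgeries over $T^n$ on circles in the interior. The result is a manifold $W$ with boundary $M$ and fundamental group $\Z^n$, for which $\pi_1(M)\to\pi_1(W)$ is $h$. This gives (i).

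By construction, $W$ is spin bordant to $V\sqcup T^n$ over $T^n$, relative to the boundary. The class of $(V,M)$ in the K-homology of $(B\Ga,BG)$ is zero, because it comes from the pair $(BG,BG)$. Hence $[W,\partial W]=j[T^n]$, in real and in complex K-homology. Item (ii) follows from theorem \ref{thm-ker}.

The manifold $(W\cup(-V))\times Y$ is spin bordant over $T^n$ to $T^n\times Y$. So the component of degree $n$ of its Chern character is $\pm\widehat A(Y)$ times the fundamental class of $T^n$. Since $H_n(G,\Q)=0$, its K-homology class does not lie in $h_*K_1(BG)$. The map $\mu_{\Z^n,\red}$ is an isomorphism. Theorem \ref{thm-obs}, applied to $V\times Y$ and $W\times Y$, now gives (iii).

The last assertion follows by attaching an infinite cylinder to the boundary.
\end{proof}

\begin{remark}
The same proof applies in dimension seven to $G\times\Z\to\Z^7$, where $G$ is the arithmetic group of section \ref{sub-arith} with $S_2$ trivial. This map is zero on $H_7(-,\Q)$ by lemma \ref{lem-arith}, and $G\times\Z$ is a discrete subgroup of $SL_{14}(\R)$. This version of theorem \ref{thm-psc} does not use small cancellation theory.
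\end{remark}

\end{document}
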